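\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\pdinv}{pdinv}
\DeclareMathOperator{\tdinv}{tdinv}
\DeclareMathOperator{\mdinv}{maxtdinv}
\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\En}{\mathcal{E}_{n,1}}
\newcommand{\Qn}{\mathcal{Q}_{n-1,n}}
\newcommand{\rdinv}{\dinv_{n-1,n}}
\newcommand{\rarea}{\area_{n-1,n}}
\newcommand{\rides}{\ides_{n-1,n}}

\begin{document}
\begin{frontmatter}

\title{A telescoping proof of the Hicks--Leven formula for the dinv of an
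$(m,n)$-parking function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hicks and Leven showed that the dinv of an $(m,n)$-parking function is a count
of inversions plus a correction read from the arms and legs of the cells above
its path. We prove their formula, for all positive $m$ and $n$, by one
telescoping sum, with no classification of cells and no bijection. The same sum
shows that dinv is non-negative. We then derive their fermionic formula for the
$(n-1)\times n$ lattice from the observation that two dinv statistics add up to
a constant.
\end{abstract}

\begin{keyword}
rational parking functions \sep dinv \sep diagonal inversions \sep
fermionic formula
\MSC[2020] 05A19 \sep 05E05
\end{keyword}
\end{frontmatter}

\section{Introduction}

The shuffle theorem, conjectured in \cite{HHLRU} and proved by Carlsson and
Mellit \cite{CM}, states that
\[
\nabla e_n=\sum_{\PF\in\PF_n}t^{\area(\PF)}q^{\dinv(\PF)}F_{\ides(\PF)}.
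\]
Its extension to the $m\times n$ lattice was formulated by Gorsky and Negu\c{t}
\cite{GN} and by Bergeron, Garsia, Leven and Xin \cite{BGLX}, and proved by
Mellit \cite{Mellit}. There the exponent of $q$, which comes from work of
Hikita \cite{Hikita} and of Gorsky and Mazin \cite{GM}, is defined as a signed
sum of three statistics, one of them a maximum over all labelings of a path.

Hicks and Leven \cite{HL} replaced two of the three by an explicit ``dinv
correction.'' Their proof sorts the cells contributing to path dinv into ten
types and constructs two bijections from overlapping unions of these types. A
separate injection gives non-negativity when $m<n$, and an analysis in six
cases gives a fermionic formula when $m=n-1$. The correction was later extended
to paths that pass below the diagonal by Iraci, Pagaria, Paolini and Vanden
Wyngaerd \cite{IPPV}.

In the first part of this paper we write each statistic as a linear expression
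in the indicator functions of two half-planes. The Hicks--Leven formula then
reads $\sum_x\bigl(f(x)-f(x+1)\bigr)=0$ for a function $f$ with equal first and
last values. In the second part we treat $m=n-1$ without following how dinv
changes as a car moves. No result is quoted in any proof.

Several ideas here have earlier sources. That the upward and downward crossings
of a line by a Dyck path balance each other is the principle behind the
bijections of \cite{HL}, and it is also used by Garsia and Xin \cite{GX}. The
non-negative count in Theorem~\ref{thm:nonneg} is, in other language, the
number of increasing triples of Blasiak, Haiman, Morse, Pun and Seelinger
\cite[\S4.5]{BHMPS}; see also Qiu and Zhang \cite[\S3]{QZ} and, for another
non-negative description in the coprime case, Gorsky, Mazin and Vazirani
\cite{GMV}. Lemma~\ref{lem:insert} is the insertion procedure of Haglund and
Loehr \cite{HagLoehr}, and the idea of running it from the opposite end is in
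\cite{HL}. What we contribute is the shorter route to these results.

\subsection{Summary of Results}

The following statements are due to Hicks and Leven, apart from the count in
Result~3. Definitions are given in Sections~\ref{sec:background}
and~\ref{sec:fermionic}. Result~2 is the main theorem.

\begin{result}[Theorem~\ref{thm:path}]
Path dinv counts the pairs formed by a north step and an earlier east step that
meets its rational diagonal.
\end{result}

\begin{result}[Theorem~\ref{thm:main}]
For all $m,n\ge1$, the dinv of an $(m,n)$-parking function is its temporary
dinv, plus the number of positive cells, minus the number of negative cells.
\end{result}

\begin{result}[Theorem~\ref{thm:nonneg}]
Dinv counts an explicit set of cells above the path, so it is non-negative.
\end{result}

\begin{result}[Theorems~\ref{thm:corner} and~\ref{thm:ferm}]
When $m=n-1$, the negative cells are the corners of the path. The parking
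functions with a given diagonal word have the same quasisymmetric generating
function as their classical counterparts, up to a factor $t^{n-1}$, and satisfy
the Haglund--Loehr fermionic formula.
\end{result}

\section{Background}\label{sec:background}

\subsection{The rational statistics}

Fix positive integers $m,n$, not necessarily coprime, and let $g=\gcd(m,n)$.
The \emph{level} of a point is $h(x,y)=my-nx$. An \emph{$(m,n)$-Dyck path}
$\Pi$ goes from $(0,0)$ to $(m,n)$ by unit north and east steps, through points
of non-negative level. A \emph{parking function} $\PF$ on $\Pi$ labels the
north steps with the \emph{cars} $1,\dots,n$, increasing up each column. The
\emph{rank} of a lattice point is
\[
\rank(x,y)=h(x,y)+\lfloor xg/m\rfloor ,
\]
and a car has the rank and the column $x$ of the point where its step begins.
Note that $0\le x<m$ for every car.

The \emph{area} is the number of whole cells between $\Pi$ and the line $h=0$.
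The \emph{word} of $\PF$ lists the cars by decreasing rank, and $\ides(\PF)$ is
the set of $i$ such that $i+1$ precedes $i$ in the word. The cells of the
rectangle above $\Pi$ form a Ferrers diagram $\lambda$. The \emph{arm} $a$ and
\emph{leg} $\ell$ of $c\in\lambda$ count the cells of $\lambda$ strictly east
of $c$ in its row and strictly south of $c$ in its column. We use the
conventions $0/0=0$ and $p/0=\infty$ for $p>0$, and $\chi(S)$ is $1$ if $S$ is
true and $0$ otherwise.

\begin{definition}[dinv]
Write $i\to j$ if $\rank(i)<\rank(j)<\rank(i)+m$. The \emph{temporary dinv}
$\tdinv(\PF)$ is the number of pairs of cars $i<j$ with $i\to j$, and
$\mdinv(\Pi)$ is its maximum over the parking functions on $\Pi$. The
\emph{path dinv} is
\[
\pdinv(\Pi)=\sum_{c\in\lambda}
\chi\Bigl(\frac{a}{\ell+1}\le\frac mn<\frac{a+1}{\ell}\Bigr).
\]
Finally, $\dinv(\PF)=\tdinv(\PF)+\pdinv(\Pi)-\mdinv(\Pi)$.
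\end{definition}

\begin{definition}[dinv correction]
A cell $c\in\lambda$ is
\[
\text{\emph{positive} if }\ \frac{a+1}{\ell+1}\le\frac mn<\frac a\ell,
\qquad
\text{\emph{negative} if }\ \frac a\ell\le\frac mn<\frac{a+1}{\ell+1}.
\]
Set $\corr(c)=1$ or $-1$ accordingly, $\corr(c)=0$ for all other cells, and
$\corr(\Pi)=\sum_{c\in\lambda}\corr(c)$.
\end{definition}

\subsection{Two half-planes}

Let $B_x$ and $T_x$ be the bottom and top points of $\Pi$ with abscissa $x$.
The path climbs column $x$ from $B_x$ to $T_x$ (these may coincide) and then
steps east to $B_{x+1}$.

Consider a car $j$ whose north step goes from $w$ to $w'$, and put $r=h(w)$, so
that $h(w')=r+m$. Define
\[
L(v)=\chi\bigl(h(v)\le r\bigr),\qquad U(v)=\chi\bigl(h(v)\le r+m\bigr).
\]
Then $U-L$ is the indicator of the strip $r<h\le r+m$. The part of this strip
to the left of the step is the \emph{rational diagonal} of the step, or of $j$.
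See Figure~\ref{fig:strip}.

If $j$ is in column $k$, its row contains one cell of $\lambda$ in each column
$x=0,\dots,k-1$. \emph{Whenever a cell $c\in\lambda$ is under discussion, $x$
is its column, $j$ is the car in its row, and $r,L,U$ are those of $j$.}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\fill[gray!25] (0,1.8)--(3,6)--(3,7)--(0,2.8)--cycle;
\draw[gray!60] (0,0) grid (5,7);
\draw[gray] (0,0)--(5,7);
\draw[dashed] (0,1.8)--(3,6);
\draw (0,2.8)--(3,7);
\draw[very thick] (0,0)--(0,3)--(1,3)--(1,5)--(3,5)--(3,7)--(5,7);
\foreach \x/\y/\c in {0/0/2,0/1/4,0/2/5,1/3/3,1/4/7,3/5/1,3/6/6}
  \node at (\x+0.5,\y+0.5) {$\c$};
\foreach \x/\y in {0/3,1/4,2/5} \fill (\x,\y) circle (4pt);
\end{tikzpicture}
\caption{A $(5,7)$-parking function from \cite{HL}, with the rational diagonal
of car $6$ shaded. The dots are the points $P$ of Theorem~\ref{thm:nonneg} for
this car.}\label{fig:strip}
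\end{figure}

\section{Counting $\mdinv$ by columns}

\begin{lemma}\label{lem:max}
Let $i$ be a car in a column to the left of $j$, with north step from $v$ to
$v'$. Then
\begin{equation}\label{eq:attack}
\chi(i\to j)=L(v)-L(v'),\qquad \chi(j\to i)=U(v)-U(v').
\end{equation}
Consequently,
\begin{equation}\label{eq:max}
\mdinv(\Pi)=\sum_{c\in\lambda}\bigl(L(B_x)-L(T_x)+U(B_x)-U(T_x)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Levels of lattice points are multiples of $g$, and $0\le\lfloor xg/m\rfloor<g$
for $0\le x<m$. Lattice points of equal level have abscissas differing by a
multiple of $m/g$. So, for $0\le x<m$, rank orders points by level and breaks
ties by making the point on the right larger. Moving up one unit adds $m$ to
the rank. Hence
\begin{align*}
i\to j&\iff\rank(v)<\rank(w)<\rank(v')\iff h(v)\le r<h(v'),\\
j\to i&\iff\rank(v)<\rank(w')<\rank(v')\iff h(v)\le r+m<h(v'),
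\end{align*}
which is \eqref{eq:attack}.

Numbering the north steps by increasing rank gives a parking function in which
$i\to j$ implies $i<j$. So $\mdinv(\Pi)$ is the number of all pairs related by
$\to$. No such pair lies in one column, where ranks differ by at least $m$.
Adding \eqref{eq:attack} over the north steps from $B_x$ to $T_x$ counts the
pairs formed by $j$ and a car of column $x$, and gives the summand of
\eqref{eq:max}.
\end{proof}

\section{The path dinv}

For $p,s\ge0$, our conventions make $p/s\le m/n$ equivalent to $h(p,s)\ge0$.
For a cell $c\in\lambda$ we have $w-B_{x+1}=(a,\ell)$ and $w-T_x=(a+1,\ell)$,
while $w'=w+(0,1)$. Therefore
\begin{equation}\label{eq:dict}
\begin{aligned}
L(B_{x+1})&=\chi\Bigl(\frac a\ell\le\frac mn\Bigr),&\qquad
L(T_x)&=\chi\Bigl(\frac{a+1}\ell\le\frac mn\Bigr),\\
U(B_{x+1})&=\chi\Bigl(\frac a{\ell+1}\le\frac mn\Bigr),&
U(T_x)&=\chi\Bigl(\frac{a+1}{\ell+1}\le\frac mn\Bigr).
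\end{aligned}
\end{equation}

\begin{theorem}\label{thm:path}
We have
\begin{equation}\label{eq:path}
\pdinv(\Pi)=\sum_{c\in\lambda}\bigl(U(B_{x+1})-L(T_x)\bigr).
\end{equation}
The summand is $1$ if the east step below $c$ meets the rational diagonal of
$j$, and $0$ otherwise.
\end{theorem}

\begin{proof}
By \eqref{eq:dict}, $c$ contributes to $\pdinv$ exactly when $U(B_{x+1})=1$ and
$L(T_x)=0$. This says that the interval of levels $[h(B_{x+1}),h(T_x)]$ of the
east step meets $(r,r+m]$. Since $L(T_x)\le U(B_{x+1})$, the contribution is
their difference.
\end{proof}

\section{The dinv correction}

By \eqref{eq:dict}, the pair $\bigl(U(T_x),L(B_{x+1})\bigr)$ equals $(1,0)$
exactly for positive cells and $(0,1)$ exactly for negative cells. Thus
\begin{equation}\label{eq:corr}
\corr(c)=U(T_x)-L(B_{x+1}).
\end{equation}

\begin{theorem}\label{thm:main}
For every $(m,n)$-parking function $\PF$ with path $\Pi$,
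\[
\dinv(\PF)=\tdinv(\PF)+\corr(\Pi).
\]
\end{theorem}

\begin{proof}
Add \eqref{eq:max} to the sum of \eqref{eq:corr} and subtract \eqref{eq:path}.
The terms in $T_x$ cancel, leaving
\[
\mdinv+\corr-\pdinv
=\sum_{c\in\lambda}\bigl(L(B_x)-L(B_{x+1})+U(B_x)-U(B_{x+1})\bigr).
\]
Along the row of a car in column $k$, the sum telescopes to
\begin{equation}\label{eq:tele}
L(B_0)-L(B_k)+U(B_0)-U(B_k).
\end{equation}
Now $h(B_0)=0\le r$ because $\Pi$ is a Dyck path, and $h(B_k)\le r$ because
$B_k$ is weakly below the car's step in the same column. All four values in
\eqref{eq:tele} are therefore $1$, and $\corr=\pdinv-\mdinv$.
\end{proof}

\begin{cor}\label{cor:sign}
Positive cells occur only if $m>n$, and negative cells only if $m<n$. In
particular $\dinv=\tdinv$ when $m=n$.
\end{cor}

\begin{proof}
Put $e=h(B_{x+1})$, so that $h(T_x)=e+n$. Then \eqref{eq:corr} reads
$\corr(c)=\chi(e\le r+m-n)-\chi(e\le r)$.
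\end{proof}

The geometric description in \cite{HL} can be read from the same identities. By
\eqref{eq:corr}, $c$ is positive when the east step below it lies inside the
strip of $j$, and negative when the ends of that step lie on opposite sides of
the strip. By \eqref{eq:attack}, a car to the left of $j$ contributes to
$\tdinv$ with $j$ when it is smaller and its step ends in the strip, or larger
and its step ends in the strip one unit higher.

\begin{theorem}\label{thm:nonneg}
For $c\in\lambda$, let $P$ be the lattice point from $B_x$ to $T_x$ that has
the cars of column $x$ smaller than $j$ below it and the larger ones above it.
Then $\dinv(\PF)$ is the number of cells $c$ for which $P$ lies in the rational
diagonal of $j$. In particular, $\dinv(\PF)\ge0$.
\end{theorem}

\begin{proof}
Sum the first identity of \eqref{eq:attack} from $B_x$ to $P$ and the second
from $P$ to $T_x$. This shows that the pairs formed by $j$ and a car of column
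$x$ contribute $L(B_x)-L(P)+U(P)-U(T_x)$ to $\tdinv$. Adding \eqref{eq:corr}
and using Theorem~\ref{thm:main}, we get
\[
\dinv(\PF)=\sum_{c\in\lambda}\bigl(U(P)-L(P)\bigr)
+\sum_{c\in\lambda}\bigl(L(B_x)-L(B_{x+1})\bigr).
\]
The last sum vanishes row by row, as in \eqref{eq:tele}.
\end{proof}

\begin{example}
For car $6$ in Figure~\ref{fig:strip}, $r=9$. The points $B_0,\dots,B_3$ have
levels $0,8,11,4$, and $T_0,T_1,T_2$ have levels $15,18,11$. The three cells in
this row contribute $2,2,0$ to $\mdinv$, then $-1,0,0$ to $\corr$, and $1,1,1$
to $\pdinv$; indeed $4-1=3$. The points $P$ have levels $15,13,11$, two of
which lie in $(9,14]$. Cars $7$ and $1$ account for one more cell each, so
$\dinv=4$.
\end{example}

\section{The fermionic formula}\label{sec:fermionic}

Let $n\ge2$ and $m=n-1$. Write $\Qn$ for the set of $(n-1,n)$-parking
functions, and $\rarea$, $\rdinv$, $\rides$ for their statistics. Write $\En$
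for the set of $(n,n)$-parking functions with just one car on the main
diagonal. Hicks and Leven were led to compare these sets by a symmetric
function identity, which we will not need.

The \emph{diagonal} of a car $j$ whose step begins at $(x,y)$ is
$\delta_j=y-x$. In this section $\area$, $\dinv$ and $\ides$ denote the
classical statistics on $\En$. Thus $\area=\sum_j\delta_j$, and the word reads
the diagonals from the highest down, each from its top row to its bottom row.
The statistic $\dinv$ counts the pairs of cars on one diagonal with the smaller
on the left, and the pairs in which the larger car is one diagonal higher and
strictly to the left.

In the $(n-1)\times n$ lattice, $h(x,y)=(n-1)(y-x)-x$, so a lattice point of
the rectangle has $h\ge0$ exactly when $y>x$ or it is the origin. Deleting the
last east step therefore identifies $\En$ with $\Qn$, and we treat them as one
set. Every row but the bottom one loses one cell of area, so
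\begin{equation}\label{eq:area}
\area=\rarea+n-1.
\end{equation}
A car $j$ in column $x$ has
\begin{equation}\label{eq:rank}
\rank(j)=(n-1)\delta_j-x,\qquad 0\le x\le n-2.
\end{equation}
Hence the rational word also reads the diagonals from the highest down, but
each from its bottom row to its top row.

\begin{theorem}\label{thm:corner}
For a path in the $(n-1)\times n$ lattice, no cell is positive, and the
negative cells are the corners, that is, the cells with $a=\ell=0$.
\end{theorem}

\begin{proof}
By the proof of Corollary~\ref{cor:sign}, $\corr(c)=-\chi(e=r)$. The equation
$e=r$ says $(n-1)\ell=na$. Since $a<n-1$, this holds only for $a=\ell=0$.
\end{proof}

The \emph{diagonal word} $\diag(\PF)$ lists the diagonals from the highest
down, each in increasing order. The lowest car on a diagonal $\delta>0$ sits on
a smaller car, so the diagonals are exactly the increasing runs of this word.

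Fix a permutation $\tau$ whose last run is the single letter $\tau_n$, and
consider the parking functions with diagonal word $\tau$. In all of them
$\delta_j$ is the number of runs after that of $j$, so $\area=\maj(\tau)$. For
$j\ne\tau_n$, define
\[
A_j=\{i>j:\delta_i=\delta_j\}\cup\{i<j:\delta_i=\delta_j-1\},
\qquad w_j=|A_j|,
\]
and let $d_j$ be the number of cars of $A_j$ in higher rows than $j$. Sums and
products over $j$ below omit $\tau_n$.

\begin{lemma}[Haglund--Loehr \cite{HagLoehr}]\label{lem:insert}
The map $\PF\mapsto(d_j)$ is a bijection from the parking functions with
diagonal word $\tau$ onto $\prod_j\{0,\dots,w_j-1\}$.
\end{lemma}

\begin{proof}
Such a parking function is determined by the list of its cars from the bottom
row up. The lists that occur are those that start with $\tau_n$ and obey one
rule: $k$ may immediately follow $i$ only if $\delta_k\le\delta_i$, or
$\delta_k=\delta_i+1$ and $i<k$. We build these lists on longer and longer
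suffixes of $\tau$.

The first letter $j\neq\tau_n$ of a suffix is the smallest car on its highest
diagonal. So within the suffix any car may follow $j$, and $j$ may follow
exactly the cars of $A_j$. Also, any other car $k$ may follow $i\in A_j$,
because $\delta_k\le\delta_j\le\delta_i+1$, and equality throughout gives
$i<j<k$. Thus deleting $j$ preserves the rule, and each list arises exactly
once by inserting $j$ directly after a car of $A_j$ in a list on the shorter
suffix. The $w_j$ choices give $d_j=0,\dots,w_j-1$ and do not affect the values
$d_i$ already chosen.
\end{proof}

\begin{lemma}\label{lem:complement}
We have $\dinv=\sum_j d_j$ and $\rdinv=\sum_j(w_j-1-d_j)$.
\end{lemma}

\begin{proof}
The first formula restates the classical definition. By \eqref{eq:rank},
$i\to k$ holds exactly when $\delta_k=\delta_i$ and $k$ is left of $i$, or
$\delta_k=\delta_i+1$ and $i$ is strictly left of $k$. So $\tdinv$ counts the
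pairs $(j,i)$ with $i\in A_j$ in a column to the left of $j$.

There are $w_j-d_j$ cars of $A_j$ in lower rows than $j$. If $j$ sits on a car,
exactly one of them is in the column of $j$, and the row of $j$ has no corner.
Otherwise none is in the column of $j$, and the row has one corner. By
Theorems~\ref{thm:main} and~\ref{thm:corner}, $j$ contributes $w_j-d_j-1$ in
either event.
\end{proof}

\begin{theorem}\label{thm:ferm}
For every $\tau$ whose last run has length one,
\[
\sum_{\substack{\PF\in\En\\ \diag(\PF)=\tau}}
t^{\area}q^{\dinv}F_{\ides}
=t^{n-1}\sum_{\substack{\PF\in\Qn\\ \diag(\PF)=\tau}}
t^{\rarea}q^{\rdinv}F_{\rides},
\]
where $F_S$ is Gessel's quasisymmetric function. The same identity therefore
holds for the sums over all of $\En$ and $\Qn$. Moreover, with
$[w]_q=1+q+\dots+q^{w-1}$,
\[
t^{n-1}\sum_{\substack{\PF\in\Qn\\ \diag(\PF)=\tau}}t^{\rarea}q^{\rdinv}
=t^{\maj(\tau)}\prod_j[w_j]_q .
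\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:insert}, replacing every $d_j$ by $w_j-1-d_j$ defines an
involution $\Phi$ on the parking functions with diagonal word $\tau$. It fixes
the area, and $\rdinv(\Phi(\PF))=\dinv(\PF)$ by Lemma~\ref{lem:complement}.
With \eqref{eq:area}, these lemmas also give the product formula.

It remains to show that $\rides(\Phi(\PF))=\ides(\PF)$. If $i$ and $i+1$ lie on
different diagonals, their order in both words is determined by $\tau$. If they
lie on the same diagonal, then $A_i=A_{i+1}\sqcup\{i+1\}$. So
$w_i=w_{i+1}+1$, and $i+1$ is in a higher row than $i$ exactly when
$d_i-d_{i+1}\ge1$. Since $\Phi$ replaces $d_i-d_{i+1}$ by $1-(d_i-d_{i+1})$, it
reverses the order of the rows of $i$ and $i+1$. The two words read a diagonal
in opposite directions, so the two cars are read in the same order.
\end{proof}

\section{Final remarks}

The proof of Theorem~\ref{thm:main} uses the Dyck condition only to evaluate
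$L(B_0)$ and $U(B_0)$. For any lattice path from $(0,0)$ to $(m,n)$ ending with
an east step, \eqref{eq:tele} equals $-\chi(r<0)-\chi(r<-m)$. Hence
\[
\pdinv-\mdinv=\corr+\#\{j:r<0\}+\#\{j:r<-m\},
\]
where $r$ is the level at which the step of $j$ begins. This is the extension
of the formula to rectangular paths; compare \cite[Theorem~3.18]{IPPV}.

Hicks and Leven asked whether every lattice has a fermionic formula. The
argument of Section~\ref{sec:fermionic} relies on \eqref{eq:rank}, which makes
rank respect the classical diagonals, and it does not answer that question.

\end{document}
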